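\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition1}[theorem]{Definition}
\newtheorem{remark1}[theorem]{Remark}
\newenvironment{definition}{\begin{definition1}\rm}{\hfill$\triangle$\end{definition1}}
\newenvironment{remark}{\begin{remark1}\rm}{\hfill$\triangle$\end{remark1}}
\newenvironment{proof}{\par\addvspace\baselineskip\noindent{\it Proof:}\quad}
  {\hspace*{\fill}$\Box$\par\addvspace\baselineskip}

\newcommand{\N}{\mathbf{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Nt}{\widetilde{\mathbf{N}}}
\newcommand{\Syn}{\mathrm{Syn}}

\title{Robust synchrony as coincidence of hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

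\begin{abstract}
\noindent
The structure of a network can force some of its cells to remain synchronous.
Nijholt, Rink and Sanders explained this by symmetry: a network without
interchangeable inputs has a lift with a semigroup(oid) of self-fibrations, and
every equivariant map preserves the robust synchrony spaces of this lift. The
known proof turns an equivariant map into a network map of an auxiliary network
and then applies the theory of balanced partitions. We replace these steps by one
formula, which says that a robust synchrony space is the set where certain pairs
of symmetries coincide. Invariance then follows as it does for the fixed point
space of a group. The proof is self-contained, and it treats homogeneous and
nonhomogeneous networks together.
\end{abstract}

\section{Introduction}
Symmetry produces invariant subspaces for a very simple reason. If a map $\gamma$
commutes with a linear map $A$, and $Ax=x$, then $A\gamma(x)=\gamma(Ax)=\gamma(x)$.
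This is why the fixed point spaces of a group are invariant under equivariant
dynamics \cite{GSS}.

Network structure produces invariant subspaces too, the so-called ``robust
synchrony spaces''. Golubitsky, Stewart, Pivato and T\"or\"ok \cite{GST,SGP}
characterised them by ``balanced partitions'' of the cells, and DeVille and Lerman
\cite{DL} connected them to the graph fibrations studied by Boldi and Vigna
\cite{BV}. Building on \cite{RS,CCN}, Nijholt, Rink and Sanders found that
symmetry is responsible for these subspaces as well. The following is their main
result \cite[Theorem 1.1]{NRS}. Its precise form consists of Theorem \ref{lift}
and Corollary \ref{invariance} below.

\begin{theorem}[Nijholt, Rink \& Sanders]\label{main}
Let $\N$ be a network in which no cell receives two arrows of the same colour.
Then $\N$ has a lift on which a semigroup(oid) $\Sigma_\N$ acts by
self-fibrations, and all network maps of the lift are $\Sigma_\N$-equivariant.

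The robust synchrony spaces of the lift, including those that come from $\N$, are
invariant under all $\Sigma_\N$-equivariant maps.
\end{theorem}

The first half follows quickly from the definition of the lift, and we use the same
lift as \cite{NRS}. The issue in the second half is that an equivariant map need not
be a network map. For networks with one cell colour, \cite[Theorem 7.8]{NRS} deals
with this as follows.
\begin{enumerate}
\item A robust synchrony space comes from a balanced partition.
\item An equivariant map is a network map of an auxiliary network, which has one
arrow colour for each element of $\Sigma_\N$.
\item A balanced partition of the lift is balanced for the auxiliary network.
\item A balanced partition of the auxiliary network gives a subspace that its
network maps preserve.
\end{enumerate}
The accounts in \cite{RS} and \cite[Section 3]{CM} pass through the same auxiliary
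network. For several cell colours, the statements are given without proof in
\cite[Section 11]{NRS}.

In this paper we return to the argument of the opening paragraph. Because the
symmetries $A_\sigma$ of the lift need not be invertible, an equation
$A_\sigma X=A_\tau X$ cannot always be written as a fixed point equation. Its
solution set is nevertheless preserved by any map that commutes with $A_\sigma$ and
$A_\tau$. We show that the robust synchrony space of a partition $P$ is cut out by
such equations:
\begin{equation}\label{intro}
\Syn_P=\{X \mid A_\sigma X=A_\tau X \mbox{ whenever } \sigma\sim_P\tau\}\,.
\end{equation}
This formula comes directly from the definition of robustness, and it replaces the
four steps above. We need no auxiliary network, no description of the equivariant
maps and no balanced partitions.

The closest earlier work is that of Rink and Sanders. Their Theorem 3.11 in
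\cite{RS} is step 2, and their Remark 3.12 and Example 3.13 obtain individual
synchrony spaces from fixed point spaces, images and inverse images of symmetries.
We are not aware of an earlier statement of (\ref{intro}). Two of the ideas behind
it are classical. Testing robustness on linear network maps is the usual way to
prove step 1, see \cite{GST} and \cite[Theorem 4.1]{NRS}. The table in Section
\ref{example} is a Hankel matrix in the sense of automata theory, and equality of
its columns is the equivalence of Nerode \cite{Nerode}.

Section \ref{example} shows the argument in an example. Sections \ref{networks} and
\ref{fundamental} contain the definitions and the first half of Theorem \ref{main},
and Section \ref{hidden} contains the second half. In Section \ref{surjective} we
add that the lift can always be chosen as a single network that maps onto $\N$.
None of the proofs relies on a cited result.

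\section{An example}\label{example}
The lift of the three-cell network $\mathbf{B}$ of \cite{NRS} is governed by
$$
\begin{array}{ll}
\dot X_1=f(X_1,X_2,X_3)\,, &\quad \dot X_2=f(X_2,X_4,X_3)\,,\\
\dot X_3=f(X_3,X_4,X_3)\,, &\quad \dot X_4=f(X_4,X_4,X_3)\,.
\end{array}
$$
If $f$ merely copies its second or its third argument, then the right hand side is
a linear map, which we call $T_2$ or $T_3$. Write the states $X$, $T_2X$, $T_3X$ and
$T_2^2X$ as the rows of a table:
$$
\begin{array}{c|cccc}
 & A_1X & A_2X & A_3X & A_4X\\ \hline
X      & X_1 & X_2 & X_3 & X_4\\
T_2X   & X_2 & X_4 & X_4 & X_4\\
T_3X   & X_3 & X_3 & X_3 & X_3\\
T_2^2X & X_4 & X_4 & X_4 & X_4
\end{array}
$$
The columns define linear maps $A_1,\dots,A_4$, and these are exactly the four
symmetries of the lift.

Suppose that $X$ lies in a synchrony space that is invariant for every $f$. Then all
rows lie in this space. So if $X_i=X_j$ is one of its equations, columns $i$ and $j$
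are equal. Conversely, equal columns have equal top entries. This is formula
(\ref{intro}).

For instance, network $\mathbf{B}$ itself is the space
$\{X_2=X_3\}=\{A_2X=A_3X\}$. It is not an intersection of fixed point spaces,
because those of $A_2$, $A_3$ and $A_4$ all lie in $\{X_2=X_4\}$.

\section{Networks and graph fibrations}\label{networks}
We use the definitions of \cite{NRS}, in a notation that does not depend on the
number of cell colours.

\begin{definition}
A {\it network} is a finite directed graph with coloured cells and coloured arrows,
in which the colour of an arrow determines the colours of its source and target,
and cells of one colour receive equally many arrows of each colour. It has {\it no
interchangeable inputs} if no cell receives two arrows of the same colour. Such a
network is {\it homogeneous} if it has only one cell colour.
\end{definition}

Fix a network $\N$ without interchangeable inputs. Let $I_c$ be the set of arrow
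colours received by a cell of colour $c$, and let $d(a)$ be the colour of the
sources of the arrows of colour $a$. In every network below, a cell $p$ of colour
$c$ receives one arrow of each colour $a\in I_c$ and no others. The source of this
arrow has colour $d(a)$ and is denoted by $ap$.

Choose for each cell colour $c$ a nonzero finite dimensional real vector space
$E_c$. A state $x\in E_\M$ of a network $\M$ assigns a vector $x_p\in E_c$ to each
cell $p$ of colour $c$. Any choice of smooth {\it response functions}
$f^c:\prod_{a\in I_c}E_{d(a)}\to E_c$ gives a {\it network map}
$\gamma_f^\M:E_\M\to E_\M$, namely
\begin{equation}\label{networkmap}
\gamma_f^\M(x)_p:=f^c\big((x_{ap})_{a\in I_c}\big)\quad\mbox{for $p$ of colour $c$.}
\end{equation}
A subspace $S$ is {\it invariant} under a map $\gamma$ if $\gamma(S)\subset S$. For
smooth $\gamma$ this is equivalent to invariance under the flow of
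$\dot x=\gamma(x)$.

\begin{definition}
Let $P$ be a partition of the cells of $\M$ in which equivalent cells have the same
state space. Its {\it synchrony space} is
$$\Syn_P:=\{x\in E_\M \mid x_p=x_q \mbox{ whenever } p\sim_P q\}\,.$$
This space is {\it robust} if it is invariant under every $\gamma_f^\M$.
\end{definition}

A {\it graph fibration} $\phi:\M'\to\M$ is a colour preserving map of graphs that
sends the arrows entering each cell $p$ bijectively to those entering $\phi(p)$. In
our networks an arrow is determined by its colour and its target, so a fibration is
just a colour preserving map of cells with
$$\phi(ap)=a\phi(p)\,.$$
As in \cite{NRS}, we then call $\M'$ a {\it lift} of $\M$ and $\M$ a {\it quotient}
of $\M'$, whether or not $\phi$ is surjective. We define $\phi^*:E_\M\to E_{\M'}$ by
$(\phi^*x)_p:=x_{\phi(p)}$. The identity in the next lemma is due to DeVille and
Lerman \cite{DL}.

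\begin{lemma}\label{pullback}
Every fibration $\phi:\M'\to\M$ satisfies
$\phi^*\circ\gamma_f^\M=\gamma_f^{\M'}\circ\phi^*$. The image under $\phi^*$ of a
robust synchrony space is a robust synchrony space.
\end{lemma}
\begin{proof}
At a cell $p$ of colour $c$, the two sides applied to $x$ are
$f^c((x_{a\phi(p)})_{a\in I_c})$ and $f^c((x_{\phi(ap)})_{a\in I_c})$, which are
equal. So if $\Syn_P$ is robust, then $\phi^*(\Syn_P)$ is invariant under every
$\gamma_f^{\M'}$. An element of $\Syn_P$ is a free choice of one vector for each
class of $P$. Hence $\phi^*(\Syn_P)$ is the synchrony space of the partition of
$\M'$ into the nonempty inverse images of these classes.
\end{proof}

\section{The fundamental network}\label{fundamental}
We now recall the lift of \cite{NRS,RS}. Let $V_c$ be the set of cells of $\N$ of
colour $c$, and regard each $a\in I_c$ as the map $v\mapsto av$ from $V_c$ to
$V_{d(a)}$. Let $\Sigma_\N$ be the set of all maps that can be written as a
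composition $a_k\circ\dots\circ a_1$, where $k=0$ gives the identity maps $1_c$ of
the sets $V_c$. It is a finite semigroupoid, and a monoid if $\N$ is homogeneous.

\begin{definition}
The cells of the {\it fundamental network} $\Nt^c$ are the elements of $\Sigma_\N$
with domain $V_c$. A cell $\sigma:V_c\to V_d$ has colour $d$, and its inputs are the
cells $a\sigma:=a\circ\sigma$ for $a\in I_d$.
\end{definition}

Let $\M$ be either $\N$ or one of the $\Nt^b$, and let $p$ be a cell of $\M$ of
colour $c$. For a cell $\sigma$ of $\Nt^c$, put $\sigma p:=\sigma(p)$ in the first
case and $\sigma p:=\sigma\circ p$ in the second. Then $\sigma p$ is a cell of $\M$
with the colour of $\sigma$, and
\begin{equation}\label{action}
1_c\,p=p\,,\qquad (a\sigma)p=a(\sigma p)\,.
\end{equation}
Nothing else about $\M$ will be used.

\begin{theorem}\label{lift}
For each cell $p$ of $\M$ of colour $c$, the map $\phi_p(\sigma):=\sigma p$ is a
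fibration from $\Nt^c$ to $\M$ that sends $1_c$ to $p$, and
$$\phi_p^*\circ\gamma_f^\M=\gamma_f^{\Nt^c}\circ\phi_p^*\,.$$
\end{theorem}
\begin{proof}
The first claim is (\ref{action}), and the second follows by Lemma \ref{pullback}.
\end{proof}

For $\M=\N$, this says that the fundamental networks are lifts of $\N$. For
$\M=\Nt^b$, it attaches a fibration $\phi_\tau:\Nt^c\to\Nt^b$ to every
$\tau:V_b\to V_c$ in $\Sigma_\N$. These are the self-fibrations of Theorem
\ref{main}, and associativity gives $\phi_\tau\circ\phi_\sigma=\phi_{\sigma\circ\tau}$.
A family of maps $\gamma^c:E_{\Nt^c}\to E_{\Nt^c}$, one for each cell colour, is
called {\it $\Sigma_\N$-equivariant} if
\begin{equation}\label{equivariance}
\phi_\tau^*\circ\gamma^b=\gamma^c\circ\phi_\tau^*
\quad\mbox{for all $\tau:V_b\to V_c$ in $\Sigma_\N$.}
\end{equation}
By Theorem \ref{lift}, the network maps $\gamma_f^{\Nt^c}$ form such a family. This
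proves the first half of Theorem \ref{main}.

\section{Hidden symmetry}\label{hidden}
The table of Section \ref{example} has the entry $x_{\sigma p}$ in row $\sigma$ and
column $p$, so that column $p$ is $\phi_p^*x$. The following theorem is formula
(\ref{intro}) in general.

\begin{theorem}\label{coincidence}
Let $\Syn_P\subset E_\M$ be robust. Then equivalent cells have the same colour, and
$$\Syn_P=\{x\in E_\M \mid \phi_p^*x=\phi_q^*x \mbox{ whenever } p\sim_P q\}\,.$$
\end{theorem}
\begin{proof}
Taking $f^c$ constant and nonzero, and the other response functions zero, we find a
state in $\Syn_P$ that is nonzero exactly at the cells of colour $c$. This proves
the first claim. The inclusion ``$\supset$'' holds because $(\phi_p^*x)_{1_c}=x_p$.

For ``$\subset$'', let $x\in\Syn_P$, let $p\sim_P q$ have colour $c$, and let
$\sigma=a_k\circ\dots\circ a_1$ be a cell of $\Nt^c$. We must show that
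$x_{\sigma p}=x_{\sigma q}$. For $1\leq i\leq k$, consider the network map $T_i$
that copies the input $a_i$:
$$
(T_iz)_r:=\left\{\begin{array}{ll}
\alpha_i(z_{a_ir}) & \mbox{if the cell $r$ receives an arrow of colour $a_i$,}\\
0 & \mbox{otherwise.}\end{array}\right.
$$
Here $\alpha_i$ is any linear map between the two state spaces involved. By
robustness, $y:=T_1\cdots T_kx$ lies in $\Syn_P$, so that
$$0=y_p-y_q=\alpha_1\cdots\alpha_k(x_{\sigma p}-x_{\sigma q})\,.$$
If $x_{\sigma p}-x_{\sigma q}$ were nonzero, we could choose
$\alpha_k,\dots,\alpha_1$ in turn so as to keep it nonzero. Hence
$x_{\sigma p}=x_{\sigma q}$.
\end{proof}

\begin{corollary}\label{invariance}
Let $\{\gamma^c\}$ be any $\Sigma_\N$-equivariant family of maps. Then every robust
synchrony space of $\Nt^b$ is invariant under $\gamma^b$. In particular, this holds
for $\phi_v^*(S)$ whenever $v\in V_b$ and $S$ is a robust synchrony space of $\N$.
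\end{corollary}
\begin{proof}
Let $\Syn_P\subset E_{\Nt^b}$ be robust, let $X\in\Syn_P$, and let
$\sigma\sim_P\tau$ have colour $c$. By (\ref{equivariance}) and Theorem
\ref{coincidence},
\begin{equation}\label{oneline}
\phi_\sigma^*\gamma^b(X)=\gamma^c(\phi_\sigma^*X)=\gamma^c(\phi_\tau^*X)
=\phi_\tau^*\gamma^b(X)\,.
\end{equation}
So $\gamma^b(X)\in\Syn_P$, again by Theorem \ref{coincidence}. The last statement
follows from Lemma \ref{pullback}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
Theorem \ref{lift} contains Theorems 6.4, 7.2, 11.3 and 11.4 of \cite{NRS}, and
Corollary \ref{invariance} contains Theorems 7.8 and 11.5. The latter two are worded
for balanced partitions, in which $p\sim_P q$ implies that $p$ and $q$ have the same
colour and that $ap\sim_P aq$ for all $a$. The synchrony space of such a partition
is robust, because on it equivalent cells give the same arguments to the same
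function in (\ref{networkmap}).

The image of $\phi_v$ is the subnetwork of cells with a path to $v$. Applying Lemma
\ref{pullback} to $\phi_v$ as a fibration onto this subnetwork shows that its robust
synchronies are covered too, as in \cite[Remark 7.10]{NRS}.
\end{remark}

\begin{remark}
Let $\N$ be homogeneous. The right hand side of (\ref{intro}) does not mention cell
coordinates, so it defines a subspace $W^P$ of any representation $W$ of
$\Sigma_\N$. The computation (\ref{oneline}) shows that an equivariant map
$W_1\to W_2$ sends $W_1^P$ into $W_2^P$. If $W$ is a subrepresentation of the phase
space of the lift and $\Syn_P$ is robust, then $W^P=W\cap\Syn_P$. This explains at
once why the reduced bifurcation equations in \cite[Section 9]{NRS} respect robust
synchrony.
\end{remark}

\section{A surjective lift}\label{surjective}
With the conventions of \cite{NRS}, the lift of a nonhomogeneous network is a family
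of networks, and it may happen that no single $\phi_v$ is surjective. Both features
can be avoided. Let $\LL$ be the disjoint union of one copy $\LL_v$ of $\Nt^c$ for
each colour $c$ and each $v\in V_c$. Let $\pi:\LL\to\N$ be the fibration that equals
$\phi_v$ on $\LL_v$. It is surjective, since $\phi_v(1_c)=v$. By Lemma
\ref{pullback}, $\pi^*$ therefore embeds all of the dynamics of $\N$ in that of
$\LL$, and the network maps of $\LL$ are equivariant under its monoid of
self-fibrations.

\begin{proposition}
Let $\gamma:E_\LL\to E_\LL$ commute with $\psi^*$ for every self-fibration $\psi$ of
$\LL$. Then every robust synchrony space of $\LL$ is invariant under $\gamma$. In
particular, so is $\pi^*(S)$ for every robust synchrony space $S$ of $\N$.
\end{proposition}
\begin{proof}
The rules (\ref{action}) hold in each $\LL_v$, so Theorems \ref{lift} and
\ref{coincidence} apply to $\M=\LL$. Choose a cell $v_c\in V_c$ for each colour $c$.
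For a cell $p$ of $\LL$ of colour $c$, let $\psi_p$ be the self-fibration that equals
$\phi_p$ on $\LL_{v_c}$ and the identity elsewhere. If $p$ and $q$ have the same
colour, then $\psi_p^*x=\psi_q^*x$ if and only if $\phi_p^*x=\phi_q^*x$. A robust
synchrony space is thus defined by equations $\psi_p^*x=\psi_q^*x$, and $\gamma$
preserves these as in (\ref{oneline}). The last statement follows from Lemma
\ref{pullback}.
\end{proof}

\end{document}
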